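\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\usepackage[colorlinks=true]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\T}{\mathbb T}
\newcommand{\I}{\mathcal I}
\newcommand{\E}{\mathcal E}
\newcommand{\VV}{\mathcal V}
\newcommand{\GG}{\mathcal G}
\newcommand{\one}{\mathbf 1}
\newcommand{\jp}[1]{\langle #1\rangle}
\newcommand{\osc}{\mathrm{osc}}
\newcommand{\reg}{\mathrm{reg}}
\newcommand{\out}{\mathrm{out}}
\newcommand{\inn}{\mathrm{in}}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\title[gCLM without vorticity zeros]{The Generalized Constantin--Lax--Majda
Equation without Vorticity Zeros:\\ Singularity Formation and the Sharp
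Regularity Threshold}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We determine when a nowhere-vanishing vorticity guarantees global regularity
for the periodic generalized Constantin--Lax--Majda equation. All such smooth
data are global when $a\geq0$. For every $a<0$, there are smooth, strictly
positive data that blow up in finite time. This covers strictly monotone
solutions of the C\'ordoba--C\'ordoba--Fontelos equation and $H^{1/2}$
geodesics with positive momentum. The singularities are asymptotically
self-similar. For each $a<0$ we obtain infinitely many positive profiles by
gluing a traveling wave into a stationary cusp. No computer assistance is used.
\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}

The subject of this paper is the generalized Constantin--Lax--Majda (gCLM)
equation
\begin{equation}\label{pde}
 \omega_t+au\omega_x=u_x\omega,\qquad u_x=H_\T\omega,\qquad u(0,t)=0,
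 \qquad x\in\T=\R/2\pi\mathbb Z,
\end{equation}
with transport parameter $a\in\R$ and periodic Hilbert transform $H_\T$.
The sign of $\omega$ is carried along characteristics, so a vorticity without
zeros never acquires one. Such data are known to be global for $a=0$
\cite{CLM} and for $a=1$ \cite{LLR}. To our knowledge, every singularity
previously constructed from smooth data, for any $a$, involves a vorticity that
vanishes somewhere. We settle, for all real $a$, whether a zero is necessary
for blowup. It is necessary exactly when $a\geq0$.

\subsection{Singularity formation from positive vorticity}

\begin{theorem}[Smooth periodic blowup without zeros]\label{main}
For every $a<0$ there is $\omega_0\in C^\infty(\T)$ with $\min\omega_0>0$
whose solution of \eqref{pde} has a finite maximal time $T$. As $t\uparrow T$,
\[
 (T-t)\|\omega(t)\|_\infty\to\|\bar\Omega\|_\infty,\qquad
 (T-t)\,\omega\bigl((T-t)^{c_l}y,t\bigr)\to\bar\Omega(y)
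 \quad\text{locally uniformly}.
\]
Here $(\bar\Omega,c_l)$ can be any of the pairs in Theorem~\ref{profiles}.
\end{theorem}

\begin{theorem}[Positive self-similar profiles]\label{profiles}
For every $a<0$ there is a sequence of pairs $(\bar\Omega,c_l)$, with
$\bar\Omega\in C^\infty(\R)$, $\bar\Omega>0$ and $c_l>1$, such that
\begin{gather}
 (c_ly+a\bar U)\bar\Omega'=(H\bar\Omega-1)\bar\Omega,\qquad
 \bar U'=H\bar\Omega,\qquad \bar U(0)=0,\label{profile}\\
 \inf_{y\ne0}\Bigl(c_l+\frac{a\bar U(y)}y\Bigr)>0,\qquad
 |\partial^j\bar\Omega|+|\partial^jH\bar\Omega|\leq C_j(1+|y|)^{-j-1/c_l}
 \quad(j\geq0).\label{tails}
\end{gather}
Along the sequence, $c_l\to1-a$ and
$\|\bar\Omega\|_\infty/\bar\Omega(0)\to\infty$.
\end{theorem}

Theorem~\ref{profiles} is proved in Section~\ref{s:glue}, and
Theorem~\ref{main} in Section~\ref{s:periodic}. The periodic data are found by
adjusting finitely many parameters. We do not claim that these profiles are
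stable.

\subsection{Global regularity and the sharp threshold}

\begin{theorem}[The threshold]\label{threshold}
The solution of \eqref{pde} is global for every nowhere-vanishing
$\omega_0\in C^\infty(\T)$ if and only if $a\geq0$.
\end{theorem}

\begin{proof}
Combine Proposition~\ref{global} with Theorem~\ref{main}.
\end{proof}

\begin{remark}[Two classical models]
A different normalization of $u$ only translates the solution by a function of
time. For $a=-1$, the function $\theta$ with $\theta_x=-\omega$ then solves the
C\'ordoba--C\'ordoba--Fontelos equation $\theta_t+(H\theta)\theta_x=0$
\cite{CCF}. Here $\theta$ is linear plus periodic, and $H$ acts on the periodic
part. Theorem~\ref{main} gives strictly monotone solutions whose slope becomes
infinite. For $a=-1/2$, \eqref{pde} is the geodesic equation of a
right-invariant $H^{1/2}$ metric on circle diffeomorphisms \cite{W,BKP}, with
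momentum proportional to $\omega$. Positive momentum therefore does not prevent
breakdown for this metric. For the $H^1$ metric, which gives the Camassa--Holm
equation, it does \cite{CE}.
\end{remark}

\subsection{Proof strategy}

Let $\alpha=1/(1-a)$. The cusp $\omega=|x|^{-\alpha}$ is stationary on the
line, and it is also self-similar with $c_l=1/\alpha$. In similarity variables
its stagnation point lies at a positive distance from the cusp, and particles
cross the cusp in finite time. We replace the cusp by a smooth traveling wave
$Q$ with the same tail, whose width is $1/R$ times that distance.

The wave approaches the cusp with oscillations in $\log|x|$. A Cotlar identity
and an index count show that their amplitude is nonzero. Outside the core, the
linearized profile equation becomes a difference equation under the Mellin
transform, and a bounded multiplier reduces it to multiplication by
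$\sgn(x)|x|^\alpha-1$. These facts allow us to solve the profile equation up to
two scalar defects. One is the solvability condition at the stagnation point,
and the other is a source of vorticity in the core. To leading order the
defects are periodic in $\log R$ and affine in a correction to $c_l$. They
vanish together along a sequence $R\to\infty$.

Each resulting profile has an outgoing velocity field. Its linearization is
therefore damped up to finitely many modes, and a topological argument selects
positive periodic data that converge to it.

\subsection{Related work}

The family \eqref{pde} was introduced by Okamoto, Sakajo, and Wunsch
\cite{OSW}. It contains the models of Constantin, Lax, and Majda \cite{CLM} and
De Gregorio \cite{DG}. For $a=-1$, blowup at an extremum of $\theta$ was proved
in \cite{CCF}; see also Silvestre and Vicol \cite{SV}. Castro and C\'ordoba
\cite{CC} obtained blowup for all $a<0$. The mean-zero problem at $a=-1/2$ was
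treated by Bauer, Kolev, and Preston \cite{BKP} and by Preston and Washabaugh
\cite{PW}.

Smooth self-similar profiles were constructed by Elgindi and Jeong \cite{EJ}
for small $|a|$, by Chen, Hou, and Huang \cite{CHH} for $a=1$, and by Huang,
Qin, Wang, and Wei \cite{HQWW} for all $a\leq1$, with smoothness understood
inside the support. These profiles are odd. Their role in the dynamics is
studied numerically in \cite{LSS} and analytically by Huang and Li \cite{HL}
and by Hou, Qin, and Song \cite{HQS}. The last paper also proves periodic
blowup for every $0<a<1$.

The work closest to our construction is that of Huang, Tong, and Wang
\cite{HTW}, who study singular profiles and obtain traveling waves by a
fixed-point method. Our inner solution is a wave of this kind. We construct it
here because we need its oscillating tail and its linear theory. Building
self-similar solutions from a steady state with such a tail is a known method
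for the supercritical heat equation; see Budd and Qi \cite{BQ} and Collot,
Rapha\"el, and Szeftel \cite{CRS}. Those arguments rest on ordinary
differential equations, which are not available here. The uniqueness statement
for even functions in Lemma~\ref{inner} is a variant of a theorem of Frank,
Lenzmann, and Silvestre \cite{FLS}.

Section~\ref{s:global} uses the positivity inequality of \cite{BKP} and the
Lagrangian barrier of \cite[Lemmas 4.5 and 4.6]{HQS}, adapted to nonzero mean.
The selection argument in Section~\ref{s:periodic} follows the scheme of
\cite[Section 5]{HQS}, in different spaces and without symmetry.

\subsection{Conventions and organization}

We write $Hg(y)=\pi^{-1}\,\mathrm{p.v.}\int g(s)(y-s)^{-1}ds$, and $H_L$ for
the transform of period $L$. We put $\Lambda=H\partial_y$, $D=y\partial_y$,
$\jp y=(1+y^2)^{1/2}$, and
\[
 \I g(y)=\frac1\pi\int_\R\log|1-y/s|\,g(s)\,ds,\qquad\text{so that}\quad
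 (\I g)'=Hg,\quad \I g(0)=0.
\]
From Section~\ref{s:cusp} on, $a<0$ is fixed and
\[
 m=-a,\quad p=\frac1m,\quad \alpha=\frac1{1+m},\quad\beta=1-\alpha=m\alpha,
 \quad\mu=\alpha\cot\frac{\pi\alpha}2,\quad n=\lceil m\rceil-1.
\]
Then $0<\beta-n\alpha\leq\min\{\alpha,\beta\}$, and we fix
$0<\eta<(\beta-n\alpha)/8$. Constants may depend on $a$ and $\eta$.

Section~\ref{s:global} treats $a\geq0$. Sections~\ref{s:cusp} and~\ref{s:wave}
analyze the cusp and the traveling wave. Section~\ref{s:glue} joins them, and
Section~\ref{s:periodic} passes to the circle.

\section{Local solutions and global regularity}\label{s:global}

We use the local theory in \cite[Propositions 3.1 and 3.2]{HQS}. For every real
$a$, smooth data give a unique maximal smooth solution with constant mean. It
depends continuously on the data in $H^1$, its higher norms are controlled by
the data and its $H^1$ norm, and it continues as long as $\|\omega\|_\infty$
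stays bounded. We also use the pointwise inequality
\begin{equation}\label{force}
 \mathcal F:=H_\T(u\omega_x)-uu_{xx}\geq0,
\end{equation}
valid for smooth real periodic functions with $u_x=H_\T\omega$; see \cite{BKP}
and \cite[Lemma 4.5]{HQS}.

\begin{proposition}[Global solutions]\label{global}
If $a\geq0$ and $\omega_0\in C^\infty(\T)$ has no zeros, the solution is global.
\end{proposition}

\begin{proof}
By the symmetry $\omega(x)\mapsto-\omega(-x)$, assume $\omega_0>0$, with mean
$2b$. Cotlar's identity reads
$H_\T(\omega u_x)=\frac12(u_x^2-\omega^2+4b^2)$, and so
$(\partial_t+au\partial_x)u_x=\frac12(u_x^2-\omega^2+4b^2)-a\mathcal F$.
Along a characteristic, $\varrho=(\omega_0/\omega)^{1/2}$ satisfies
$\varrho_t=-u_x\varrho/2$. Hence
\[
 \varrho_{tt}+b^2\varrho=\frac{\omega_0^2}{4\varrho^3}+\frac a2\mathcal F\varrho .
\]
For $bt<\pi/2$, put $s=b^{-1}\tan bt$ and $r=\varrho/\cos bt$. By
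\eqref{force}, $r_{ss}\geq\omega_0^2/(4r^3)$. Thus $r$ is convex, and it can
decrease only on an initial interval. There $r_s^2+\omega_0^2/(4r^2)$ is
nonincreasing. Since $r(0)=1$ and $r_s(0)=-H_\T\omega_0/2$, we obtain
\[
 \|\omega(t)\|_\infty\leq\frac1{\cos^2bt}\, \max_\T\frac{\omega_0^2+(H_\T\omega_0)^2}{\omega_0}.
\]
The solution therefore exists and is positive up to time $\pi/(4b)$. Since $b$
is conserved, this step can be repeated indefinitely.
\end{proof}

\section{The stationary cusp and its linearization}\label{s:cusp}

This section solves the linear problem that governs the profile away from its
core. We compute the Mellin symbols, invert the outer operator, and then
evaluate the two defects that must vanish in Section~\ref{s:glue}.

\subsection{Mellin symbols}

Let $0<\sigma<1$, and let $\varrho$ be $|y|$ or $\jp y$. Boundedness of $H$ with
$A_2$ power weights and Hardy's inequality give
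\begin{equation}\label{weighted}
 \|\varrho^{-\sigma}\I g\|+\|\varrho^{-\sigma}\varrho Hg\|
 \lesssim\|\varrho^{-\sigma}\varrho g\|\qquad\text{in }L^2(dy/\varrho).
\end{equation}
Splitting $g$ shows that $\varrho^{-\sigma}$ may be replaced by the minimum of
two positive multiples of such powers. We also use that
$|g|\leq|y|^{\sigma-1}$ implies $|\I g|\lesssim|y|^\sigma$, and the scaling
identity
\begin{equation}\label{scaling}
 (D-\beta)\I g=\I(D+\alpha)g .
\end{equation}

The Hilbert transform maps $|x|^{\sigma-1}$ to
$\cot(\pi\sigma/2)\sgn(x)|x|^{\sigma-1}$, and $\sgn(x)|x|^{\sigma-1}$ to
$-\tan(\pi\sigma/2)|x|^{\sigma-1}$. Thus
\[
 V_0=v_*|x|^\beta,\qquad Q_0=V_0^{-p}=v_*^{-p}|x|^{-\alpha}
\]
satisfy $V_0=m\I Q_0$ exactly when $v_*^{-p-1}=\mu$. We fix this value and set
\[
 KF=V_0^{-1}\I(Q_0F),\qquad M=1+K,\qquad Y=\sgn(x)|x|^\alpha .
\]
Let $L^2_\sigma=L^2(\R,|x|^{2(\beta-\sigma)-1}dx)$. We take the Mellin
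transforms $\int_0^\infty F(x)x^{\beta-\sigma-1}dx$ of the even and odd parts
of $F$ separately. For $0<\re\sigma<1$, the operator $K$ acts on them by
\begin{equation}\label{symbols}
\begin{aligned}
 K_e(\sigma)&=\frac\mu\sigma\cot\frac{\pi\sigma}2
   =\frac{2\mu}\pi\sum_{j\in2\mathbb Z}\frac1{\sigma^2-j^2},\\
 K_o(\sigma)&=-\frac\mu\sigma\tan\frac{\pi\sigma}2
   =\frac{2\mu}\pi\sum_{j\in2\mathbb Z+1}\frac1{\sigma^2-j^2}.
\end{aligned}
\end{equation}
Both symbols equal $-\mu/|\im\sigma|+O(|\sigma|^{-2})$ at infinity, so $K$
gains one $D$ derivative. They are real only where $\sigma^2$ is real. It
follows that in $|\re\sigma|<1$ the zeros of $M_e=1+K_e$ are $\pm i\nu$, where
$\nu>0$ solves $\nu\tanh(\pi\nu/2)=\mu$, and the zeros of $M_o=1+K_o$ are
$\pm\alpha$. All four zeros are simple. For $0<\re\sigma<\alpha$, neither $M_e$
nor $M_o$ takes values in $(-\infty,0]$.

\begin{lemma}[Reduction to a multiplication operator]\label{conj}
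There are functions $E_e,E_o$, holomorphic in $\eta-\alpha<\re\sigma<\eta$,
continuous on the closed strip, real on the real axis, and bounded with bounded
reciprocals, such that the corresponding multiplier $\E$ satisfies
\begin{equation}\label{intertwine}
 Y\E F=M\E\,YF\qquad(F\in L^2_{\eta-\alpha}).
\end{equation}
In particular, $\E$ is an automorphism of
$\mathcal D=L^2_\eta\cap L^2_{\eta-\alpha}$, and $(Y-M)\E=M\E(Y-1)$ on
$\mathcal D$. The same holds with $2\eta$ in place of $\eta$.
\end{lemma}

\begin{proof}
Multiplication by $Y$ reverses parity and shifts $\sigma$ by $\alpha$. We
therefore need
\[
 E_e(\sigma-\alpha)=(M_oE_o)(\sigma),\qquad
 E_o(\sigma-\alpha)=(M_eE_e)(\sigma)\qquad(\re\sigma=\eta).
\]
The functions $(\log M_e\pm\log M_o)(\eta+i\xi)$ belong to $H^1(\R_\xi)$, so
they equal $\int\gamma_\pm(s)e^{i\xi s}ds$ with real $\gamma_\pm\in L^1$. Put
\[
 \Gamma_+=\int\gamma_+(s)\frac{e^{(\sigma-\eta)s}-\one_{|s|<1}}{e^{-\alpha s}-1}\,ds,
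 \qquad
 \Gamma_-=-\int\gamma_-(s)\frac{e^{(\sigma-\eta)s}}{e^{-\alpha s}+1}\,ds .
\]
Then $E_e=e^{(\Gamma_++\Gamma_-)/2}$ and $E_o=e^{(\Gamma_+-\Gamma_-)/2}$ solve
both relations, and $\Gamma_-$ is bounded. Up to a bounded term,
\[
 \re\Gamma_+=\int_{-1}^1\gamma_+(s)\frac{1-\cos(s\im\sigma)}{\alpha s}\,ds .
\]
Only the odd part of $\gamma_+$ contributes. It is H\"older continuous, because
its Fourier transform $\im(\log M_e+\log M_o)$ is $O(\xi^{-2})$. Hence
$\re\Gamma_+$ is bounded. The assertion about $\mathcal D$ follows from the
Paley--Wiener theorem for a strip.
\end{proof}

\subsection{The outer operator}

Choose a real $\zeta\in C_c^\infty(\R\setminus\{0\})$ such that $\zeta(1)=1$
and $\zeta_1:=(M\E)^{-1}\zeta$ is nonzero at $x=1$, for both choices $\eta$ and
$2\eta$. This only requires avoiding the kernels of three nonzero linear
functionals. Let $Z_\out$ have the norm
\[
 \bigl\|\min\{|x|^{\beta-\eta},|x|^\eta\}F\bigr\|_{L^2(dx/|x|)},
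\]
and define $Z_\out'\subset Z_\out$ by replacing $\beta-\eta$ with $\beta-2\eta$.

\begin{lemma}[Outer inverse]\label{outer}
The operator
\[
 L_\out F=F-\frac{KF-(KF)(1)\,\zeta}{Y-1}
\]
is an isomorphism of $Z_\out$ and of $Z_\out'$.
\end{lemma}

\begin{proof}
The two cases are identical, so we treat $Z_\out$. Boundedness follows from
\eqref{weighted} and Hardy's inequality at $x=1$. For large $\rho$, the
compression of $L_\out$ to $|x|>\rho$ is $1+O(\rho^{-\alpha})$ and hence
invertible. It therefore suffices to solve $L_\out F=g$ for $g\in L^2_\eta$.
Choose $\lambda$ so that $(M\E)^{-1}Kg-\lambda\zeta_1$ vanishes at $x=1$, and
put
\[
 F=g+\E\,\frac{(M\E)^{-1}Kg-\lambda\zeta_1}{Y-1}.
\]
The quotient lies in $\mathcal D$, and Lemma~\ref{conj} gives
$(Y-1)(F-g)=KF-\lambda\zeta$. Square integrability of $F-g$ near $x=1$ forces
$\lambda=(KF)(1)$. Thus $L_\out F=g$.

If $L_\out F=0$, each use of the equation improves the decay of $F$ at infinity
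by $|x|^{-\alpha}$, until $F\in\mathcal D$. Then
$(Y-1)\E^{-1}F=-(KF)(1)\zeta_1$. Since $\zeta_1(1)\neq0$, both sides vanish.
\end{proof}

\subsection{The two defects}

For $z\in\mathbb C$ and $\kappa\in\R$, let $F^\osc=\re(z|x|^{i\nu-\beta})$.
The \emph{outer problem} is to find $F^\reg\in\kappa\one_{|x|>1}+Z_\out$ and
$\ell\in\R$ such that
\begin{equation}\label{outerproblem}
 (Y-M)F^\reg+YF^\osc=\kappa Y-\ell\zeta .
\end{equation}
With $F=F^\osc+F^\reg$ and $e=KF^\reg-F^\osc$, this reads
\begin{equation}\label{divided}
 F-\frac{e+\kappa Y-\ell\zeta}{Y-1}=0,
\end{equation}
and necessarily $\ell=\kappa+e(1)$. For that value of $\ell$, the left side of
\eqref{divided} is $L_\out(F^\reg-\kappa\one_{|x|>1})+g_{z,\kappa}$. The source
$g_{z,\kappa}$ is $O(|x|^{\alpha-\beta})$ at zero and
$O(|x|^{-\alpha}+|x|^{-\beta})$ at infinity, and it belongs to $Z_\out$. By
Lemma~\ref{outer} the outer problem has a unique solution. The number
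$\ell(z,\kappa)$ is the first defect.

The second defect measures the flux of vorticity at the origin. Fix
$\vartheta\in C_c^\infty(\R)$, equal to one near zero and supported away from
$\operatorname{supp}\zeta$, and set
\[
 \mathcal S(g,w)=\int\vartheta'wg\,dx
 +\frac{m-1}{2\pi}\iint\frac{\vartheta(x)-\vartheta(x')}{x-x'}\,g(x)g(x')\,dx\,dx'.
\]
If $w'=mHg$ and the functions are regular on the support of the test function,
then $\mathcal S=-\int\vartheta\,(wg'+gHg)$. We have
\begin{equation}\label{purepower}
 \mathcal S(g,m\I g)=0\qquad\text{for every $g$ homogeneous of degree $-\alpha$.}
\end{equation}
Indeed, $Hg=\alpha w/x$, so $wg'+gHg=0$ away from zero and $\mathcal S$ does
not depend on $\vartheta$. Dilating $\vartheta$ by $r$ multiplies $\mathcal S$
by $r^{\beta-\alpha}$. This proves \eqref{purepower} for $m\neq1$, and the case
$m=1$ follows by continuity in $m$.

Let $h^\osc=\re\bigl(z|x|^{i\nu-\beta}/(i\nu-\beta)\bigr)$. Let $h^\reg$ solve
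$Dh^\reg=F^\reg$, with $h^\reg-\kappa\log|x|\to0$ at $\pm\infty$. Put
\[
 d=Q_0(h^\osc+h^\reg),\qquad w=-mV_0h^\osc+m\I(Q_0h^\reg),
\]
where $|x|^{\pm i\nu-1}$ is understood as a homogeneous distribution. Since
$M_e(i\nu)=0$, we have $w'=mHd$. With $\mathcal S'$ the derivative of
$\mathcal S$ at $(Q_0,V_0)$, define
\begin{equation}\label{mass}
 \mathfrak m(z,\kappa)=v_*\langle Q_0(F-\kappa),\vartheta\rangle+\mathcal S'(d,w).
\end{equation}
Away from zero, this distribution in $\vartheta$ has the density
\begin{equation}\label{density}
 \frac{V_0Q_0}x\bigl(Y(F-\kappa)-(F+e)\bigr)=-\frac{V_0Q_0}x\,\ell\zeta .
\end{equation}
In particular, $\mathfrak m$ does not depend on $\vartheta$ when $\ell=0$.

\begin{proposition}[Nondegeneracy of the defects]\label{defects}
The real-linear map $z\mapsto(\ell,\mathfrak m)(z,0)$ is a bijection from
$\mathbb C$ to $\R^2$, and $(\ell,\mathfrak m)(0,1)\neq(0,0)$.
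\end{proposition}

\begin{proof}
Let $S$ be $|x|^{\sigma_0-\beta}$ or $\sgn(x)|x|^{\sigma_0-\beta}$, with
$\eta-\alpha<\re\sigma_0<\eta$. Let $\epsilon\ne0$ be $E_e(\sigma_0)$ or
$E_o(\sigma_0)$, respectively, and put $\lambda=1/\zeta_1(1)$. The function
$f=(S-\lambda\zeta_1)/(1-Y)$ belongs to $L^2_{\eta-\alpha}$, and
$f-S=Yf-\lambda\zeta_1$ belongs to $L^2_\eta$. Since
$f-S\one_{|x|<1}\in\mathcal D$, shifting the Mellin contour crosses one simple
pole and gives $\E f=\epsilon S+F_S$, where $F_S=\E(f-S)\in L^2_\eta$. By
\eqref{intertwine},
\begin{equation}\label{powersolution}
 (Y-M)F_S+\epsilon YS=\lambda\zeta .
\end{equation}

Take $S=|x|^{i\nu-\beta}$, $z=E_e(i\nu)\tilde z$ and $\kappa=0$. Then
$F^\reg=\re(\tilde zF_S)$ and $\ell=-\lambda\re\tilde z$. For the first
assertion, it remains to show $\mathfrak m\neq0$ when $\tilde z=-i$. In that
case
\[
 \ell=0,\qquad F=\E\,\frac{|x|^{-\beta}\sin(\nu\log|x|)}{1-Y}\in L^2_{\eta-\alpha}.
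\]
Replace $\vartheta$ by $\vartheta(x/r)$ and let $r\to\infty$. By scaling, the
oscillatory and regular parts of $\mathcal S'$ are $O(r^{-\alpha})$ and
$O(r^{\eta-\alpha})$. Also, $Q_0F$ is integrable at infinity. Hence
\begin{align*}
 \mathfrak m&=v_*\lim_{\sigma\uparrow0}\int_\R Q_0F|x|^{-\sigma}dx
 =2v_*^{1-p}E_e(0)\lim_{\sigma\uparrow0}
   \int_\R\frac{e^{-\sigma s}\sin\nu s}{1-e^{2\alpha s}}\,ds\\
 &=-\frac\pi\alpha\,v_*^{1-p}E_e(0)\coth\frac{\pi\nu}{2\alpha}\neq0 .
\end{align*}

Now take $z=0$ and $\kappa=1$. Let $c_0=1$ and
$c_{j+1}=M_j(\beta-j\alpha)c_j$, where $M_j$ is the symbol with the parity of
$j$. The sum $C=\sum_{j=0}^nc_jY^{-j}$ belongs to $\one_{|x|>1}+Z_\out$ and
satisfies $(Y-M)C=Y-c_{n+1}Y^{-n}$. Formula \eqref{powersolution} applies to
$S=Y^{-n-1}$ and gives
\[
 F^\reg=C-\epsilon^{-1}c_{n+1}F_S,\qquad\ell=\epsilon^{-1}\lambda c_{n+1}.
\]
This settles the case $c_{n+1}\neq0$.

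If $c_{n+1}=0$, then $n$ is odd, $\beta-n\alpha=\alpha$, $c_n\neq0$, and $F=C$.
The terms with $j<n$ have $\beta-j\alpha>\alpha$. They contribute to
$\mathcal S'$ through locally integrable densities, with no boundary term at
zero. The first term of \eqref{mass} is also an ordinary integral. These
contributions cancel by \eqref{density}, since $MY^{-n}=0$. For
$\sgn(x)|x|^{\sigma-\beta}$ with $\alpha<\sigma<\beta$, the contribution to
$\mathcal S'$ is
\[
 -v_*^{1-p}M_o(\sigma)\int\vartheta\,|x|^{\sigma-\alpha-1}dx .
\]
The integrals defining $\mathcal S'$ are continuous in $\sigma\in(0,\beta)$.
Letting $\sigma\downarrow\alpha$ gives
$\mathfrak m=-2c_nv_*^{1-p}M_o'(\alpha)\neq0$.
\end{proof}

\section{The traveling wave}\label{s:wave}

The core of the profile is a solution of
\begin{equation}\label{wave}
 Q=V^{-p},\qquad V=1+m\I Q .
\end{equation}
These equations imply $-VQ'=QHQ$, so $Q$ is a traveling wave on the line. We
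first find its tail and then study its linearization. Throughout,
\[
 G=DV-\beta V,\qquad P=Q/V,\qquad F_Q=\alpha+DQ/Q=-pG/V .
\]

\subsection{Existence and the oscillating tail}

\begin{lemma}[The inner solution]\label{wavelemma}
Equation \eqref{wave} has a smooth even solution with $V'/y>0$ on $\R$ and
$V\asymp\jp y^\beta$. For some $A\in\mathbb C$,
\begin{equation}\label{oscillation}
\begin{gathered}
 \int_1^\infty|G-\re(Ay^{i\nu})|^2y^{\beta-1}dy<\infty,\qquad
 V-V_0=\re\frac{A|y|^{i\nu}}{i\nu-\beta}+o(1)\quad(|y|\to\infty),\\
 G(rx)-\re(A|rx|^{i\nu})\to0\quad\text{in }H^1_{\rm loc}(\R\setminus\{0\})
 \quad(r\to\infty).
\end{gathered}
\end{equation}
In particular, $G$ is bounded and $|y|P\to\mu$ at infinity.
\end{lemma}

\begin{proof}
\emph{Existence.} For even bounded $g$, use
$\I g(y)=\pi^{-1}\int_0^\infty\log|1-y^2/s^2|\,g(s)\,ds$. Consider the even
functions $0\leq g\leq1$ that are nonincreasing on $(0,\infty)$ and satisfy
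$\I g(1)\geq\delta$. For small $\delta$, they form a nonempty compact convex
subset of $L^1_{\rm loc}$. With the positive measure $dN=-dg$,
\begin{equation}\label{layer}
 (\I g)'(y)=\frac1\pi\int_0^\infty\log\Bigl|\frac{y+s}{y-s}\Bigr|\,dN(s).
\end{equation}
The kernel is at least a multiple of $\min\{s,1/s\}$ for $y\in[1/2,1]$. Its
integral over $y\in[0,1]$ is comparable to $s\log(e/s)$ for $s\leq1$, and to
$1/s$ for $s\geq1$. The range $s<\delta^2$ contributes at most half of
$\I g(1)$. Hence $(\I g)'\gtrsim\I g(1)/|\log\delta|$ on $[1/2,1]$.

It follows that $\tilde g=(1+\I g/\I g(1))^{-p}$ drops by at least a multiple
of $1/|\log\delta|$ on that interval. Thus
$\I\tilde g(1)\gtrsim1/|\log\delta|$, and the continuous map $g\mapsto\tilde g$
preserves our set when $\delta$ is small. The Schauder--Tychonoff theorem gives
a fixed point, and a dilation turns it into a solution of \eqref{wave}. By
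\eqref{layer}, $V'/y>0$ and $V\to\infty$.

\emph{Bounds.} Formula \eqref{layer} gives $V(r)\gtrsim r(Q(r)-Q(2r))$, that
is, $Q(r)-Q(2r)\lesssim r^{-1}Q(r)^{-m}$. If $rQ(r)^{1+m}$ were sufficiently
large, induction would give $Q(2^jr)\geq Q(r)/2$ for all $j$, contradicting
$Q\to0$. Therefore $Q\lesssim\jp y^{-\alpha}$, and then
$V\lesssim\jp y^\beta$. Since $Q=V^{-p}$, both bounds are two-sided. Local
boundedness of $H$ now gives smoothness by iteration. It also bounds every
derivative of $r^{-\beta}V(rx)$ on compact subsets of $\R\setminus\{0\}$,
uniformly for $r\geq1$.

\emph{Convergence to the cusp.} Write $V=|y|^\beta w(s)$ with $s=\log|y|$. The
equation $\Lambda V=-mV^{-p}$ becomes $\mathcal Aw=mw^{-p}$, where $\mathcal A$
has the symbol $\sigma\tan(\pi\sigma/2)$ at $\sigma=\beta+i\xi$. Let $w_N$ be a
smooth truncation of $w$ to $[0,N+1]$, equal to $w$ on $[1,N]$. The kernel of
$\Lambda$ gives
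\[
 \mathcal Aw_N=mw^{-p}+O(e^{-s}+e^{-\alpha(N-s)})\qquad(0\leq s\leq N+1).
\]
Hence $\int w_N'\mathcal Aw_N\,ds=O(1)$. By \eqref{symbols} and the limit at
infinity, $\xi\im(\sigma\tan(\pi\sigma/2))\gtrsim\xi^2/\jp\xi$. So $w_N'$ is
bounded in $H^{-1/2}$, uniformly in $N$. Together with the derivative bounds,
this gives $w'(s)\to0$. Every limit of $r^{-\beta}V(rx)$ is therefore a pure
power solving $V=m\I(V^{-p})$, and must equal $V_0$. Thus $V/V_0\to1$ and
$|y|P\to\mu$.

\emph{The next term.} By \eqref{scaling}, $G=G(0)-\I(PG)$. In particular,
$\Lambda G=PG$. Let $G_1=G\one_{|y|>\rho}$ and $G_0=G-G_1$. Then
\[
 G_1+\I(PG_1)=G(0)-G_0-\I(PG_0).
\]
After division by $|y|^\beta$, the right side lies in $L^2_\sigma$ for all
$0<\sigma<1$. For large $\rho$, the operator on the left is a small
perturbation of $M$ on even functions. Since $1/M_e$ is bounded and holomorphic
for $\eta\leq\re\sigma\leq1-\eta$, its Neumann series is the same on all these
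lines. We know that $|y|^{-\beta}G_1\in L^2_{1-\eta}$, so
$|y|^{-\beta}G_1\in L^2_\eta$. The formula
\begin{equation}\label{Vdiff}
 V(y)-V_0(y)=-y^\beta\int_y^\infty G(s)s^{-\beta-1}ds\qquad(y>0)
\end{equation}
then gives $|y|P-\mu=O(|y|^{\eta-\beta})$ at infinity.

Now write $G_1+\I(\mu G_1/|y|)=G(0)-G_0-\I(PG-\mu G_1/|y|)$. The Mellin
transform of the right side, divided by $|y|^\beta$, continues to
$\re\sigma\geq-\beta/2$ with at most a double pole at zero. The symbol $M_e$
also has a double pole there. The quotient has poles only at $\pm i\nu$ and is
uniformly square integrable on vertical lines away from them. Shifting the
contour proves the first assertion of \eqref{oscillation}. The third follows
from interior regularity for $\Lambda G=PG$, because
$\Lambda|y|^{i\nu}=\mu|y|^{i\nu-1}$. The second follows from \eqref{Vdiff}.
\end{proof}

\subsection{The inner operator}

Let $Z^\eta$ have the norm
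$\bigl(\int\jp y^{2(\beta-\eta)+1}F^2y^{-2}dy\bigr)^{1/2}$, and define
$Z^{\eta/2}\subset Z^\eta$ in the same way. Set
\[
 \psi_F(y)=\frac12\int\sgn(y-s)F(s)\frac{ds}s,\qquad
 j_F=\frac12\int F(s)\frac{ds}s,\qquad v_F=m\I(Q\psi_F).
\]
Then $D\psi_F=F$ and $|\psi_F-j_F\sgn y|\lesssim\jp y^{\eta-\beta}\|F\|$. The
inner operator is
\begin{equation}\label{Lin}
 L_\inn F=D\Bigl(\psi_F+\frac{pv_F}V\Bigr)
 =F+\frac{\I(QF)}V+\frac{\I(QF_Q\psi_F)}V+\frac{F_Qv_F}V,
\end{equation}
where the second form follows from \eqref{scaling}.

\begin{lemma}[Nondegeneracy of the wave]\label{inner}
On $Z^\eta$ and on $Z^{\eta/2}$, the operator $L_\inn$ is Fredholm of index
zero, and its kernel is spanned by $D(Q'/Q)$. Moreover, $A\neq0$.
\end{lemma}

\begin{proof}
We write the proof for $Z^\eta$. The operator $L_\inn-1$ gains a derivative,
so its restriction to any bounded interval is compact. On $|y|>\rho$, it
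differs from $K_+=\one_{|y|>1}K\one_{|y|>1}$ by $o(1)$ in norm as
$\rho\to\infty$. Indeed, the last two terms of \eqref{Lin} are
$O(|y|^{-\beta}\log^2|y|)\|F\|$ there. In $\I(QF)/V$, inputs supported in
$|y|<\sqrt\rho$ are negligible by \eqref{weighted} with $\sigma=\eta/2$. For
the remaining inputs we use $Q/Q_0\to1$ and $V/V_0\to1$. Thus $L_\inn-1-K_+$ is
compact.

In the variable $\log|y|$ and in each parity class, $1+tK_+$ is a Wiener--Hopf
operator. Its symbol is continuous, equals one at infinity, and does not vanish
for $0\leq t\leq1$. These operators are therefore Fredholm, and the index is
zero in each parity class.

Suppose $L_\inn F=0$, with $F$ even or odd. The function $\psi_F+pv_F/V$ is
constant. It vanishes, by decay in the even case and by parity in the odd case.
So $v=v_F$ is a smooth solution of $\Lambda v=Pv$ with $v(0)=0$.

If $v$ is even, then $|v|\lesssim\jp y^\eta$, $v'\in H^1$, and
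$v'(0)=Hv'(0)=0$. Cotlar's identity $2H(v'Hv')=(Hv')^2-v'^2$ at the origin gives
\[
 0=\int\frac{v'Hv'}y\,dy=\int\frac Py\,vv'\,dy
 =-\frac12\int\Bigl(\frac Py\Bigr)'v^2dy .
\]
Since $(P/y)'<0$, we get $v=0$.

Suppose $v$ is odd. If $j_F=0$, then $|v|\lesssim\jp y^\eta$. Otherwise
$v=-mV\psi_F$ has a fixed sign for large positive $y$. After changing sign, we
may assume $v\leq C\jp y^\eta$ for $y>0$. The odd function $V'$ solves the same
equation. The barrier $B=\sgn(y)|y|^{\alpha/2}$ satisfies $\Lambda B>PB$ for
$y\geq\rho$, with $\rho$ large, because
$\frac\alpha2\cot\frac{\pi\alpha}4>\mu$. Put $t=\max_{[0,\rho]}v/V'$ and
$\phi=tV'-v$.

An odd function that is nonnegative on $(0,\infty)$ and not identically zero
has $\Lambda<0$ at each positive zero. If $\phi$ were negative somewhere on
$(0,\infty)$, then for some $\epsilon>0$ the function $\phi+\epsilon B$ would
be nonnegative there and vanish at a point beyond $\rho$. This contradicts
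$(\Lambda-P)(\phi+\epsilon B)>0$. Hence $\phi\geq0$ on $(0,\infty)$, and
$\phi/V'$ has a zero in $[0,\rho]$. A positive zero forces $\phi=0$. So does a
zero at the origin, since then
$0=(\Lambda\phi)'(0)=-\frac2\pi\int\phi\,y^{-3}dy$. Thus $v=tV'$ and
$F=tD(Q'/Q)$. Differentiating \eqref{wave} shows that this function does lie in
the kernel.

Finally, suppose $A=0$. Then $G\in L^2(\jp y^{2\eta-1}dy)$ by
\eqref{oscillation}. The operator $L_\inn$ is onto in the even class, so for
even $\phi\in C_c^\infty$ we can solve $L_\inn F=D\phi$. This gives
\[
 (\Lambda-P)v_F=-mQ\phi,\qquad v_F/\jp y,\ v_F'\in L^2(\jp y^{1-2\eta}dy).
\]
Test functions are dense for this norm, and $(\Lambda-P)G=0$. Pairing with $G$
therefore yields $\int GQ\phi=0$ for every such $\phi$. This contradicts
$G(0)=-\beta$.
\end{proof}

We fix a real function $\chi$ with $\chi/y\in C_c^\infty(\R)$, such that
\begin{equation}\label{chi}
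 \chi\notin L_\inn Z^\eta,\qquad\int\chi QV\,\frac{dy}y\neq0 .
\end{equation}
After fixing a complement of the kernel, the equation $L_\inn F-\lambda\chi=g$
has a linear solution operator that is bounded in both $Z^\eta$ and
$Z^{\eta/2}$.

\section{Positive self-similar profiles}\label{s:glue}

We put the core at $y=0$ and the stagnation point at $y=R\gg1$, and write
$x=y/R$. We solve a modified profile equation first, and then choose $R$ and
the tail exponent so that the modifications vanish.

\subsection{The modified equation}

Let $Z_R$ have the norm
\[
 \|F\|_{Z_R}^2=\int\min\{\jp y^{\beta-\eta},R^{\beta-2\eta}\jp y^\eta\}^2
 \,F^2\,\frac{\jp y}{y^2}\,dy .
\]
It is bounded by the norm of $Z^\eta$. On $|y|>1$ it is equivalent to
$R^{\beta-\eta}\|F(R\,\cdot)\|_{Z_\out}$. We have
$\|\psi_F\|_\infty\lesssim\|F\|_{Z_R}$ uniformly in $R$. For $F\in Z_R$ and
small $k$, define
\begin{gather*}
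 \Omega=Qe^{\psi_F}\max\{1,|x|\}^k,\qquad\VV=1+m\I\Omega,\qquad
 c=\VV(R)/R,\qquad W=cy-\VV,\\
 \Phi=\alpha+\frac{D\Omega}\Omega=F_Q+F+k\one_{|x|>1},\qquad
 \GG=D\VV-\beta\VV=-\beta+m\I(\Omega\Phi),
\end{gather*}
and
\begin{equation}\label{Psi}
 \Psi(F,k)=\Phi-\frac{p\GG+kcy-\ell_R\,\zeta(x)\VV}W,\qquad
 \ell_R=k+\frac{p\GG(R)}{\VV(R)} .
\end{equation}
Both the numerator and the denominator vanish at $y=R$. Substituting the
definitions gives
\begin{equation}\label{undivided}
 \frac{W\Psi}y=W\frac{\Omega'}\Omega-H\Omega+(\alpha-k)c+\ell_R\frac{\zeta(x)\VV}y .
\end{equation}
So $\Psi=0$ and $\ell_R=0$ together give the profile equation, up to
normalization.

\begin{lemma}[Uniform bounds]\label{bounds}
There is $\epsilon_0>0$ such that, for large $R$, the map $\Psi$ and its first
two derivatives are uniformly bounded in $Z_R$ on the ball
$\|F\|_{Z_R}+R^{\beta-\eta}|k|\leq\epsilon_0$. On this ball,
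\begin{equation}\label{Wbound}
 |W|\asymp\jp y^\beta|1-x|(1+|x|)^{-\beta}.
\end{equation}
\end{lemma}

\begin{proof}
We allow complex $F$ and $k$. By Cauchy's estimates, it suffices to bound
$\Psi$ on a slightly larger ball. We have
$|\Omega/Q-1|\lesssim\epsilon_0(1+|x|)^\eta$, and therefore
$|\VV-V|\lesssim\epsilon_0\jp y^\beta(1+|x|)^\eta$. Estimate \eqref{weighted}
gives
\begin{equation}\label{Gbound}
 \int\min\{\jp y^{-\eta},R^{1-2\eta}\jp y^{\eta-1}\}^2
 \bigl(|\GG|^2+\jp y^2|\GG'|^2\bigr)\frac{dy}{\jp y}\lesssim1 .
\end{equation}
In particular, $\GG=O(R^\eta)$ for $|y|\asymp R$. This controls
$\VV'=(\beta\VV+\GG)/y$ near $y=R$. Comparison with $V_0(y)(Y(x)-1)$, and with
$-V$ for bounded $y$, proves \eqref{Wbound}.

For $|y|>1$, the bound on $\Psi$ follows from \eqref{Wbound}, \eqref{Gbound},
and Hardy's inequality at $y=R$. At infinity we use the cancellation
$k-kcy/W=-k\VV/W=O(|k||x|^{\eta-\alpha})$. For $|y|\leq1$, we use
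\eqref{undivided}.
\end{proof}

\subsection{Solution up to two defects}

\begin{lemma}[Gluing]\label{gluing}
Fix $\kappa_0>0$. For large $R$, $|\kappa|\leq\kappa_0$ and
$k=\kappa R^{-\beta}$, there are real $F\in Z_R$ and $\lambda$, continuous in
$(R,\kappa)$, such that $\Psi(F,k)=\lambda\chi$. Let $F^\reg$ solve the outer
problem with parameters $z_R=-pAR^{i\nu}/v_*$ and $\kappa$. Then, uniformly in
$\kappa$,
\begin{equation}\label{expansion}
\begin{gathered}
 \bigl\|F-R^{-\beta}\one_{|y|>1}(F^\reg(x)-\kappa\one_{|x|>1})\bigr\|_{Z_R}=o(R^{-\eta}),\\
 R^\beta\ell_R=\ell(z_R,\kappa)+o(1).
\end{gathered}
\end{equation}
\end{lemma}

\begin{proof}
Let $L_R=\partial_F\Psi(0,0)$, and evaluate $W$ and $\ell_R$ at $(0,0)$. Put
\[
 \dot\GG=m\I(QF+QF_Q\psi_F),\qquad\dot W=v_F(R)x-v_F,\qquad
 \dot\ell=\frac{p\dot\GG(R)-\ell_Rv_F(R)}{V(R)}.
\]
Then $\ell_R=O(R^{-\beta})$, and
\begin{equation}\label{LR}
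 L_RF=F-\frac{p\dot\GG-\zeta(\dot\ell V+\ell_Rv_F)}W
       +\frac{pG-\ell_R\zeta V}W\,\frac{\dot W}W .
\end{equation}
We compare this with the two model operators, letting $L_\out$ act in the
variable $x$:
\begin{align}
 \|(L_R-L_\inn)F\|_{Z_R}&\lesssim R^{-\eta/2}\|F\|_{Z^{\eta/2}},\label{compin}\\
 \|L_RF-\one_{|y|>1}L_\out F\|_{Z_R}&=o(1)\|F\|_{Z_R}
 \quad\text{if }F=0\text{ on }|y|<R^{1/4}.\label{compout}
\end{align}

To prove \eqref{compin}, fix $\delta>0$ so small that $\zeta=0$ on
$|x|\leq\delta$. There, replacing $(W,\dot W)$ by $(-V,-v_F)$ turns \eqref{LR}
into \eqref{Lin}. The error is bounded by a multiple of
\[
 R^{-\alpha}|y|\jp y^{-2\beta}\bigl(|\dot\GG|+\|\psi_F\|_\infty\bigr).
\]
Apply \eqref{weighted} with $\sigma=\eta/2$. On $|x|\geq\delta$, the same
estimate bounds $L_RF-F$ and $L_\inn F-F$ separately, and the change of weight
gains $R^{-\eta/2}$.

In \eqref{compout}, the support condition gives
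$\|\psi_F\|_\infty=o(1)\|F\|_{Z_R}$. All terms containing $\psi_F$, $v_F$ or
$\dot W$ are therefore negligible, and $Q=(1+o(1))Q_0$ on the support of $F$.
On $|y|\leq R^{1/8}$ we use
$|\I(QF)|+|\I(Q_0F)|\lesssim|y|R^{(\eta-1)/4}\|F\|_{Z_R}$. On
$|y|\geq R^{1/8}$ we have $V=(1+o(1))V_0$ and $W=(1+o(1))V_0(y)(Y-1)$, where
the $C^1$ convergence of the rescaled wave is used near $y=R$. Hardy's
inequality at that point completes the proof of \eqref{compout}.

Given $g\in Z_R$, solve $L_\inn F_1-\lambda(g)\chi=g\one_{|y|\leq\sqrt R}$ and
put
\[
 \mathcal Tg=F_1+\one_{|y|>R^{1/4}}L_\out^{-1}\bigl(g\one_{|y|>\sqrt R}\bigr).
\]
The operator $\mathcal T$ is uniformly bounded on $Z_R$. The support of the
inner source gives $\|F_1\|_{Z^{\eta/2}}\lesssim R^{\eta/4}\|g\|_{Z_R}$. By the
bound in $Z_\out'$, the discarded part of the outer solution has relative norm
$O(R^{-3\eta/4}R^{\eta/2})$. Hence \eqref{compin} and \eqref{compout} give
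\[
 \|L_R\mathcal Tg-\lambda(g)\chi-g\|_{Z_R}=o(1)\|g\|_{Z_R}.
\]

The residual is
\[
 \Psi(0,0)=\frac{\ell_R\zeta V-pG\,cy/V}W .
\]
By \eqref{oscillation} and dominated convergence, $R^\beta\Psi(0,0)$ differs
from $g_{z_R,0}$ by $o(1)$ in $Z_\out$. In the same way,
$\partial_k\Psi(0,0)\to g_{0,1}$. On $|y|\leq\sqrt R$, both $\Psi(0,0)$ and
$k\partial_k\Psi(0,0)$ are $O(R^{-\alpha}|y|\jp y^{-2\beta})$. With
Lemma~\ref{bounds}, we obtain
\[
 \bigl\|\Psi(0,k)-R^{-\beta}\one_{|y|>\sqrt R}\,g_{z_R,\kappa}(x)\bigr\|_{Z_R}
 =o(R^{-\eta}),\qquad\|\Psi(0,k)\|_{Z_R}\lesssim R^{-\eta}.
\]

Thus $g\mapsto g-\Psi(\mathcal Tg,k)+\lambda(g)\chi$ is a uniform contraction
of a small ball, and its fixed point satisfies $g=-\Psi(0,k)+o(R^{-\eta})$. For
each fixed $g$ the map is continuous in $(R,\kappa)$, so the fixed point is
continuous too. Taking $F=\mathcal Tg$ gives the first line of
\eqref{expansion}. Finally,
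\[
 \GG(R)=G(R)+m\I\bigl(Q(F+k\one_{|x|>1})\bigr)(R)+o(1),
\]
because $|\Omega/Q-1|\lesssim R^{-\eta}(1+|x|)^\eta$. This gives the second
line.
\end{proof}

\subsection{Removal of the defects}

The multiplier $\lambda$ is too small to be read off from \eqref{expansion}.
We recover it from the conservation of total vorticity. Set
\[
 \mathfrak m_R=\int\vartheta(y/R)\bigl(W\Omega'-\Omega H\Omega+(\alpha-k)c\,\Omega\bigr)dy .
\]
By \eqref{undivided}, $\mathfrak m_R=\lambda\int\chi W\Omega\,dy/y$. By
\eqref{chi}, for large $R$ we have $\lambda=0$ if and only if
$\mathfrak m_R=0$.

\begin{lemma}[Expansion of the flux]\label{flux}
We have $R^\alpha\mathfrak m_R=\mathfrak m(z_R,\kappa)+o(1)$, uniformly for
$|\kappa|\leq\kappa_0$.
\end{lemma}

\begin{proof}
It suffices to consider sequences along which $(z_R,\kappa)$ converges. Let
$j=j_F=O(R^{-\eta})$, $Q_j=Q_0e^{j\sgn}$ and $V_j=m\I Q_j$. Define
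\[
 d_R(x)=R(\Omega-Q_j)(Rx),\qquad w_R(x)=(\VV-V_j)(Rx).
\]
Since $(D+\alpha)Q_j=0$, rescaling gives the exact identity
\begin{equation}\label{exactflux}
\begin{aligned}
 R^\alpha\mathfrak m_R={}&R^\alpha c\,\bigl\langle(D+\alpha)d_R
   -\kappa(Q_j+R^{-\beta}d_R),\vartheta\bigr\rangle\\
 &+R^\beta\mathcal S(Q_j+R^{-\beta}d_R,\ V_j+R^{-\beta}w_R).
\end{aligned}
\end{equation}
Here $R^\alpha c\to v_*$, and $\mathcal S(Q_j,V_j)=0$ by \eqref{purepower}.

Put $h_R=\psi_F-j\sgn y+k\log_+|x|$, and split $d_R=d_1+d_2$ with
\[
 d_1=R(Q-Q_0)(Rx),\qquad
 d_2=(e^{j\sgn}-1)d_1+Re^{j\sgn}\bigl(Q(e^{h_R}-1)\bigr)(Rx).
\]
Then $w_R=(V-V_0)(Rx)+m\I d_2$. We use the norm
$\|g\|_*=\int|g|\log(e+1/|x|)\jp x^{-1}dx$, which controls $\I g$ in
$L^2_{\rm loc}(\R\setminus\{0\})$. Since $|Q-Q_0|\lesssim|y|^{-1}$ at infinity,
$\|d_1\|_*=O(\log^2R)$.

By \eqref{expansion} and Hardy's inequality,
$R^\beta h_R(Rx)-h^\reg\to0$ in $Z_\out$. Also,
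$|e^{h_R}-1-h_R|\leq o(1)|h_R|(1+|x|)^\eta$. Hence
$\|d_2-Q_0h^\reg\|_*\to0$. With \eqref{oscillation}, this gives $w_R\to w$ in
$L^2_{\rm loc}(\R\setminus\{0\})$.

Next, $d_1=-p\Lambda[(V-V_0)(R\,\cdot)]$. The function in brackets converges
boundedly to $-mV_0h^\osc$. Thus $d_1\to Q_0h^\osc$ in distributions, with no
point mass at zero. The bound $|d_1|\lesssim1/|x|$ extends this convergence to
smooth test functions that are $O(\jp x^{-1})$.

We now expand \eqref{exactflux}. The terms linear in $d_R$ are pairings with
such test functions. Replacing $(Q_j,V_j)$ by $(Q_0,V_0)$ in the linear terms
costs $O(|j|\log^2R)$. The quadratic terms are $O(R^{-\beta}\log^4R)$. Since
$(D+\alpha)d=Q_0(F^\osc+F^\reg)$, the limit is \eqref{mass}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{profiles}]
By Proposition~\ref{defects}, $(\ell,\mathfrak m)(z,\kappa)=\mathcal B(z-\kappa z_1)$
for an invertible real-linear map $\mathcal B$ and some $z_1\neq0$. Put
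$z_0=-pA/v_*$, which is nonzero by Lemma~\ref{inner}. Lemmas~\ref{gluing}
and~\ref{flux} give
\[
 \mathcal B^{-1}(R^\beta\ell_R,R^\alpha\mathfrak m_R)=z_0R^{i\nu}-\kappa z_1+o(1).
\]
The leading term has nondegenerate zeros in $(\log R,\kappa)$, with
$\kappa=|z_0/z_1|$ and $\log R$ in an arithmetic progression. Take
$\kappa_0>|z_0/z_1|$. By continuity and Brouwer degree, the left side vanishes
near all sufficiently distant zeros. We obtain a sequence $R\to\infty$ of
positive solutions $\Omega\in H^1_{\rm loc}$ of
\begin{equation}\label{exact}
 W\Omega'=(H\Omega-b)\Omega,\qquad W'=c-mH\Omega,\qquad b=(\alpha-k)c>0 .
\end{equation}
By \eqref{Wbound}, $W/(y-R)$ is positive and bounded away from zero.

Away from $y=R$, equation \eqref{exact} gains one derivative at each step, so
$\Omega$ is smooth there. We have $\Omega\asymp\jp y^{k-\alpha}$, with
constants depending on $R$. The same iteration on dyadic intervals gives the
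derivative bounds in \eqref{tails} at infinity.

For regularity at $y=R$, put $\xi=y-R$,
$\mathcal Jg(\xi)=\int_0^1g(r\xi)\,dr$, $q=\xi\Omega/W$, and $q_0=q|_{\xi=0}$.
Since $H\Omega(R)=b$, the equation reads
\[
 (1-q_0\mathcal JH)\Omega'=\xi g_1g_2,\qquad g_1=\mathcal Jq',\quad
 g_2=\mathcal JH\Omega'.
\]
Suppose $\Omega'\in H^s_{\rm loc}$ with $s\geq0$. The derivative of the right
side is $q'g_2+g_1H\Omega'-g_1g_2$. It is a sum of products of $H^s_{\rm loc}$
functions, so it lies in $H^{s-3/4}_{\rm loc}$. On the subspaces where
$q_0H=\theta=\pm iq_0$, we have
\[
 (1-\theta\mathcal J)^{-1}g=g+\theta\int_0^1r^{-\theta}g(r\xi)\,dr ,
\]
which is bounded on every $H^s(\R)$ with $s\geq0$. Applying it to a cutoff of
$\Omega'$ gives $\Omega'\in H^{s+1/4}_{\rm loc}$. Hence $\Omega$ is smooth.

Set $\bar\Omega(y)=\Omega(y+R)/b$ and $c_l=c/b=1/(\alpha-k)$. These satisfy
\eqref{profile} and \eqref{tails}. As $R\to\infty$, we have
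$c_l\to1/\alpha=1-a$ and $\Omega(0)/\Omega(R)\asymp R^\alpha$.
\end{proof}

\section{Smooth periodic blowup}\label{s:periodic}

Fix a profile from Theorem~\ref{profiles}. We show that its perturbations are
damped up to a local norm. We then choose positive initial data so as to control
the finitely many remaining modes.

\subsection{Rescaling and damping}

Put $T-t=e^{-\tau}$, $y=e^{c_l\tau}x$ and $\Theta=e^{-\tau}\omega$, with period
$L=2\pi e^{c_l\tau}$. Writing $U_h=\int_0^yH_Lh$, equation \eqref{pde} becomes
\[
 \Theta_\tau+(c_ly+aU_\Theta)\Theta_y=(H_L\Theta-1)\Theta .
\]
Let $\Omega_L=\chi_0(y/L)\bar\Omega$, where $0\leq\chi_0\leq1$ is smooth,
supported in $(-1/4,1/4)$, and equal to one near zero. The perturbation
$h=\Theta-\Omega_L$ solves
\begin{equation}\label{perturbation}
\begin{gathered}
 h_\tau=\mathcal L_Lh+(hH_Lh-aU_hh')+r_L,\\
 \mathcal L_Lh=-(c_ly+aU_{\Omega_L})h'+(H_L\Omega_L-1)h+\Omega_LH_Lh-a\Omega_L'U_h .
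\end{gathered}
\end{equation}
Let $\mathcal L=\mathcal L_\infty$ be the operator on the line, and put
$\bar W=c_ly+a\bar U$.

Fix $q>\max\{2,c_l\}$ and set
$\|h\|_{X_j}=\|h\|_{L^q}+\sum_{i=1}^j\|\partial^ih\|_{L^2}$, with norms taken
over one period or over $\R$. The $X_1$ norm controls $\|h\|_\infty$ and
$\|H_Lh\|_\infty$, uniformly for large $L$. Comparison of the two Hilbert
kernels and \eqref{tails} give
\[
 |\partial^i(H_L\Omega_L-H\bar\Omega)|\lesssim e^{-\tau}L^{-i}\qquad(|y|\leq L/2).
\]
Since $\partial_\tau+c_ly\partial_y$ annihilates $\chi_0(y/L)$, it follows that
$\|r_L\|_{X_2}\lesssim e^{-\tau}$.

\begin{lemma}[Damping up to a local norm]\label{damping}
There are $\delta,\rho>0$ and functionals $N_j(h)\asymp\|h\|_{X_j}^2$ such that
\[
 N_1'\leq-\delta N_1+C\|h\|_{L^q(-\rho,\rho)}^2
\]
for solutions of $h_\tau=\mathcal Lh$, and
\[
 N_2'\leq-\delta N_2+C\bigl(\|h\|_{L^q(-\rho,\rho)}^2+\|h\|_{X_2}^3+e^{-2\tau}\bigr)
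\]
for solutions of \eqref{perturbation} with $\tau$ large.
\end{lemma}

\begin{proof}
On the circle, the boundary terms from $c_ly\partial_y$ cancel those from the
moving endpoints. In the $L^q$ identity, the local coefficient
$H\bar\Omega-1+\bar W'/q$ tends to $c_l/q-1<0$ at infinity. In the nonlocal
terms, $\|H_Lh\|_q+\|U_h/y\|_q\lesssim\|h\|_q$, and the factors $\bar\Omega$
and $y\bar\Omega'$ decay. The linear part therefore contributes at most
$-\delta_0\|h\|_q^2+C\|h\|_{L^q(-\rho,\rho)}^2$ to the derivative of
$\|h\|_q^2$, for some $\delta_0>0$.

For $j=1,2$, the leading local coefficient in the identity for
$\int w|\partial^jh|^2$ is
\[
 H\bar\Omega-1-(j-\tfrac12)\bar W'+\frac{\bar Ww'}{2w}+O(e^{-\tau}).
\]
Without the term in $w'$, it is negative near infinity. It is also negative
near zero, where $H\bar\Omega=1$ and $\bar W'>0$. Since $\bar W/y$ has a
positive lower bound, we can make it uniformly negative. For this we take $w$
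smooth, even, positive, nonincreasing in $|y|$, and constant outside a compact
set.

The only other linear term of top order is
$\int w\Omega_L\,\partial^jh\,H_L\partial^jh$. Write $w\Omega_L$ as a fixed
$\phi\in C_c^\infty$ plus a uniformly small function. By skew-adjointness, the
part with $\phi$ equals $\frac12\int\partial^jh\,[\phi,H_L]\partial^jh$. The
commutator has a smooth kernel, so one integration by parts bounds this by
$C\|\partial^jh\|_2\|h\|_{X_{j-1}}$. The lower-order terms obey the same bound
by \eqref{tails} and H\"older's inequality.

Take $N_j=\|h\|_q^2+\sum_{i\leq j}\epsilon_i\int w|\partial^ih|^2$, with
$\epsilon_2\ll\epsilon_1\ll1$. After integration by parts in the transport
term, the nonlinear terms contribute $O(\|h\|_{X_2}^3)$. Young's inequality
handles $r_L$.
\end{proof}

On $X=X_1(\R)$, the operator $\mathcal L$ is a bounded perturbation of
$-\bar W\partial_y$ and generates a strongly continuous semigroup. By
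Lemma~\ref{damping},
\[
 \|e^{\tau\mathcal L}h\|_X^2\leq Ce^{-\delta\tau}\|h\|_X^2
 +C\int_0^\tau\|e^{s\mathcal L}h\|_{L^q(-\rho,\rho)}^2\,ds .
\]
The integral tends to zero along weakly null sequences, by Rellich's theorem
and dominated convergence. The essential spectral radius is the asymptotic
growth rate of the measure of noncompactness \cite{N}. Hence the essential
growth bound is at most $-\delta/2$.

We use the spectral decomposition of quasi-compact semigroups
\cite[Theorem V.3.1]{EN}. Choose $0<\gamma<\min\{\delta/4,1/2\}$ so that the
line $\re\lambda=-\gamma$ misses the spectrum. There are complementary
invariant projections $\Pi_u,\Pi_s$, with $X_u=\Pi_uX$ finite dimensional, an
inner product on $X_u$, and $\delta_1>0$, such that
\begin{equation}\label{splitting}
 \|e^{\tau\mathcal L}\Pi_s\|\leq Ce^{-(\gamma+\delta_1)\tau},\qquad
 \langle(\mathcal L+\gamma)\xi,\xi\rangle\geq\delta_1|\xi|^2\quad(\xi\in X_u).
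\end{equation}

\subsection{Selection of positive data}

\begin{proof}[Proof of Theorem~\ref{main}]
Let $\chi_r$ equal one on $|y|\leq r$ and vanish for $|y|\geq r^2$, with
$|D\chi_r|+|D^2\chi_r|\lesssim1/\log r$. For $L\gg r^2$, regard $g=\chi_rh$ as
a function on $\R$. It solves $g_\tau=\mathcal Lg+f$, where
\begin{equation}\label{forcing}
 \|f\|_X\leq\epsilon(r)\|h\|_{X_2}
 +C_r\bigl(\|h\|_{X_2}^2+e^{-\tau}(1+\|h\|_{X_2})\bigr),
 \qquad\lim_{r\to\infty}\epsilon(r)=0 .
\end{equation}
Indeed, the terms not covered by the second summand are
\[
 \bar W\chi_r'h+\bar\Omega(\chi_rH_Lh-Hg)-a\bar\Omega'(\chi_rU_h-\I g).
\]
The first has norm $O(\|h\|_{X_1}/\log r)$. The other two are small on
$|y|\geq\sqrt r$ by \eqref{tails}. On $|y|\leq\sqrt r$, the difference
$H_Lh-Hg$ is a nonsingular integral of size $O(r^{-1/q})\|h\|_q$, and its
derivative gains a factor $1/r$. This proves \eqref{forcing}.

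By density, choose a linear map $J:X_u\to C_c^\infty(\R)$ with $\Pi_uJ=1$ and
$\|\Pi_sJ\|$ small. We then choose large constants $B$, $r$ and $\tau_0$, in
this order. Put $\epsilon=e^{-\tau_0}/L(\tau_0)$. For $\xi\in X_u$ with
$|\xi|\leq e^{-\gamma\tau_0}$, take
\[
 \Theta(\tau_0)=\Omega_L+\epsilon+J\bigl(\xi-\epsilon\Pi_u\chi_r\bigr).
\]
These data are smooth and periodic, and $\Pi_ug(\tau_0)=\xi$. They are strictly
positive, because the last term is small and is supported in a fixed compact
set on which $\bar\Omega$ is bounded below.

We follow the solution as long as
\begin{equation}\label{tube}
 |\Pi_ug|\leq e^{-\gamma\tau},\qquad\|\Pi_sg\|_X\leq e^{-\gamma\tau},\qquad
 \|h\|_{X_2}\leq Be^{-\gamma\tau}.
\end{equation}
The continuation criterion keeps it smooth during that time. The first two
bounds give $\|h\|_{L^q(-\rho,\rho)}\leq Ce^{-\gamma\tau}$, with $C$
independent of $B$ and $r$. Lemma~\ref{damping} then improves the third bound
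strictly, if $B$ is large in terms of $J$ and $\tau_0$ is large. By
\eqref{forcing}, $e^{\gamma\tau}\|f\|_X$ is as small as we wish once $r$ and
$\tau_0$ are large. Duhamel's formula and \eqref{splitting} improve the second
bound strictly. If equality holds in the first, then
\[
 \frac{d}{d\tau}\bigl(e^{2\gamma\tau}|\Pi_ug|^2\bigr)
 \geq2\delta_1-Ce^{\gamma\tau}\|f\|_X>0 .
\]

Suppose that every solution in the family leaves \eqref{tube}. The exit is
transverse, so the exit time depends continuously on $\xi$. The value of
$e^{\gamma(\tau-\tau_0)}\Pi_ug$ at that time would then define a retraction of
the parameter ball onto its boundary, which does not exist. Hence some $\xi$
gives a solution satisfying \eqref{tube} for all $\tau\geq\tau_0$.

For this solution, $\|\Theta-\Omega_L\|_\infty\to0$. With $T=e^{-\tau_0}$, the
corresponding $\omega$ is smooth and positive on $[0,T)$ and has the limits
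stated in the theorem. Since $\bar\Omega\neq0$, it cannot be continued past $T$.
\end{proof}

\begin{thebibliography}{99}
\bibitem{BKP} M. Bauer, B. Kolev, and S. C. Preston, Geometric investigations
of a vorticity model equation, \emph{J. Differential Equations} 260 (2016).
\bibitem{BQ} C. Budd and Y.-W. Qi, The existence of bounded solutions of a
semilinear elliptic equation, \emph{J. Differential Equations} 82 (1989).
\bibitem{CC} A. Castro and D. C\'ordoba, Infinite energy solutions of the
surface quasi-geostrophic equation, \emph{Adv. Math.} 225 (2010).
\bibitem{CHH} J. Chen, T. Y. Hou, and D. Huang, On the finite time blowup of
the De Gregorio model for the 3D Euler equations, \emph{Comm. Pure Appl. Math.}
74 (2021).
\bibitem{CRS} C. Collot, P. Rapha\"el, and J. Szeftel, On the stability of type
I blow up for the energy super critical heat equation, \emph{Mem. Amer. Math.
Soc.} 260 (2019).
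\bibitem{CE} A. Constantin and J. Escher, Well-posedness, global existence, and
blowup phenomena for a periodic quasi-linear hyperbolic equation, \emph{Comm.
Pure Appl. Math.} 51 (1998).
\bibitem{CLM} P. Constantin, P. D. Lax, and A. Majda, A simple one-dimensional
model for the three-dimensional vorticity equation, \emph{Comm. Pure Appl.
Math.} 38 (1985).
\bibitem{CCF} A. C\'ordoba, D. C\'ordoba, and M. A. Fontelos, Formation of
singularities for a transport equation with nonlocal velocity, \emph{Ann. of
Math.} 162 (2005).
\bibitem{DG} S. De Gregorio, On a one-dimensional model for the
three-dimensional vorticity equation, \emph{J. Stat. Phys.} 59 (1990).
\bibitem{EJ} T. M. Elgindi and I.-J. Jeong, On the effects of advection and
vortex stretching, \emph{Arch. Ration. Mech. Anal.} 235 (2020).
\bibitem{EN} K.-J. Engel and R. Nagel, \emph{One-Parameter Semigroups for
Linear Evolution Equations}, Springer, 2000.
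\bibitem{FLS} R. L. Frank, E. Lenzmann, and L. Silvestre, Uniqueness of radial
solutions for the fractional Laplacian, \emph{Comm. Pure Appl. Math.} 69 (2016).
\bibitem{HQS} T. Y. Hou, X. Qin, and P. Song, The periodic generalized
Constantin--Lax--Majda equation II: Global regularity and singularity
formation, arXiv:2611.36523.
\bibitem{HL} D. Huang and X. Li, Asymptotically self-similar finite-time
blowups of the generalized Constantin--Lax--Majda model and the 1D Hou--Luo
model, arXiv:2611.37084.
\bibitem{HQWW} D. Huang, X. Qin, X. Wang, and D. Wei, Self-similar finite-time
blowups with smooth profiles of the generalized Constantin--Lax--Majda model,
\emph{Arch. Ration. Mech. Anal.} 248 (2024).
\bibitem{HTW} D. Huang, J. Tong, and X. Wang, Self-similar finite-time blowups
with singular profiles of the generalized Constantin--Lax--Majda model:
theoretical and numerical investigations, arXiv:2603.25104.
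\bibitem{LLR} Z. Lei, J. Liu, and X. Ren, On the Constantin--Lax--Majda model
with convection, \emph{Comm. Math. Phys.} 375 (2020).
\bibitem{LSS} P. M. Lushnikov, D. A. Silantyev, and M. Siegel, Collapse versus
blow-up and global existence in the generalized Constantin--Lax--Majda
equation, \emph{J. Nonlinear Sci.} 31 (2021).
\bibitem{N} R. D. Nussbaum, The radius of the essential spectrum, \emph{Duke
Math. J.} 37 (1970).
\bibitem{OSW} H. Okamoto, T. Sakajo, and M. Wunsch, On a generalization of the
Constantin--Lax--Majda equation, \emph{Nonlinearity} 21 (2008).
\bibitem{PW} S. C. Preston and P. Washabaugh, Euler--Arnold equations and
Teichm\"uller theory, \emph{Differential Geom. Appl.} 59 (2018).
\bibitem{SV} L. Silvestre and V. Vicol, On a transport equation with nonlocal
drift, \emph{Trans. Amer. Math. Soc.} 368 (2016).
\bibitem{W} M. Wunsch, On the geodesic flow on the group of diffeomorphisms of
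the circle with a fractional Sobolev right-invariant metric, \emph{J. Nonlinear
Math. Phys.} 17 (2010).
\end{thebibliography}
\end{document}
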